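\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\tr}{\mathrm{tr}}

\title{\bf\Large The Maximum Order of a Reduced Graph of Given Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is reduced if the rows of its adjacency matrix are distinct and
nonzero, and its rank is the real rank of that matrix. A conjecture of Akbari,
Cameron, and Khosrovshahi bounds the order of a reduced graph of rank $r$ by
$2^{(r+2)/2}-2$ for even $r$ and by $5\cdot2^{(r-3)/2}-2$ for odd $r$. Ghorbani,
Mohammadian, and Tayfeh-Rezaie proved that the conjecture holds for all ranks
provided that it holds up to rank $46$. We give a short proof of their theorem
that does not need this proviso, and so proves the conjecture itself. The proof
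uses elementary linear algebra and no computer calculation.

\medskip
\noindent{\bf AMS Mathematics Subject Classification (2020):} 05C50, 15A03.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V(G)$ and adjacency matrix
$A(G)$. We write $|G|$ for its {\sl order}, that is, its number of vertices, and
$\rank(G)$ for the rank of $A(G)$ over the real numbers. Two distinct vertices
with the same neighbors are {\sl twins}. Adding a twin or an isolated vertex
leaves the rank unchanged, so the order can be bounded in terms of the rank only
when both are excluded. A graph with neither is {\sl reduced}.

In connection with the comparison of rank and chromatic number, Kotlov and
Lov\'asz \cite{KL} showed that the largest reduced graphs of rank $r$ have
$\Theta(2^{r/2})$ vertices. Akbari, Cameron, and Khosrovshahi \cite{ACK}
proposed an exact value, which is attained for every $r\geqslant2$ by the
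constructions in \cite{ACK,KL}.

\begin{conj}\label{conj}
If $G$ is a reduced graph of rank $r\geqslant2$, then $|G|\leqslant m(r)$, where
\[
m(r)=\begin{cases}
2^{(r+2)/2}-2 & \text{for even $r$},\\
5\cdot2^{(r-3)/2}-2 & \text{for odd $r$}.
\end{cases}
\]
\end{conj}

The main theorem of Ghorbani, Mohammadian, and Tayfeh-Rezaie
\cite[Theorem 14]{GMT} states that Conjecture \ref{conj} is true if it is true
for all ranks at most $46$. They also obtained the unconditional bound
$8m(r)+14$. Their proof combines a long case analysis of a minimal counterexample
with the bounds of Rankin and Leven\v{s}te\u{\i}n on spherical codes, the latter
evaluated by computer. In this article we give a simpler argument which applies
to every rank $r\geqslant2$. It proves Conjecture \ref{conj}, and therefore both
of these results.

Our starting point is that of \cite{KL,GMT}: we pass to a $\pm1$ matrix, and we
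study the twins that appear when the vertices distinguishing a closest
non-adjacent pair are deleted. The counting in Lemma \ref{lower}, in particular,
follows the first steps of \cite[Theorem 13]{GMT}. We make two changes. First,
Seidel switching \cite{LS,Sei} lets us assume that one vertex of the closest pair
is isolated, which removes the case analysis. Second, the resulting bounds hold
throughout the switching class. They yield a matrix of low rank that is close to
a multiple of the identity, and the method of traces and entrywise powers
described by Alon \cite{Alon} then takes the place of spherical codes. We use
that method with Chebyshev polynomials, a standard substitute for powers. All the
lemmas we need are proved below.

Several special cases were known. Computer searches cover the ranks up to $9$
\cite{ACK,GMT}. Haemers and Peeters \cite{HP} settled the graphs of rank $r$ with
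an induced $\frac r2K_2$ or $\frac{r-3}2K_2+K_3$, and the maximum order of
triangle-free graphs was found in \cite{tri}. The recent paper \cite{PS} still
records the general statement as a conjecture, and we know of no earlier proof.

\section{Notation and Preliminaries}

We write $N(x)$ for the neighborhood of a vertex $x$, $\bm{a}_x$ for the column
of the adjacency matrix indexed by $x$, and $\Delta(x,y)$ for the set of vertices
adjacent to exactly one of $x$ and $y$. The subgraph induced on a set $X$ is
$\langle X\rangle$, and $J$ is the all one matrix. Note that twins are never
adjacent, and that no graph has rank $1$. A graph without twins is
{\sl twin-free}; it has at most one isolated vertex.

Put $f(r)=m(r)+2$, using the same formulas for $r=0,1$. The sequence
$f(0),f(1),\ldots$ is increasing, begins with $2,\frac52,4,5,8,10,16$, and
satisfies
\[
f(r)=2f(r-2)\quad\text{and}\quad f(r-1)\leqslant\tfrac45f(r)
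\qquad(r\geqslant2).
\]

The first two lemmas are variants of facts used in \cite{KL,GMT}.

\begin{lem}\label{sum}
If $k,\ell\geqslant2$, then $m(k)+m(\ell)\leqslant m(k+\ell-2)+2$.
\end{lem}

\begin{proof}
Let $k\leqslant\ell$. If $k\leqslant3$, then $m(k)=k$ and
$m(k+\ell-2)\geqslant m(\ell)+k-2$. If $k\geqslant4$, then
$m(k+\ell-2)\geqslant m(\ell+2)>2m(\ell)$.
\end{proof}

\begin{lem}\label{drop}
Let $H$ be an induced subgraph of $G$, and let $x_i,y_i$ be twins in $H$ for
$i=1,\ldots,j$. If the differences $\bm{a}_{x_i}-\bm{a}_{y_i}$ of columns of
$A(G)$ are linearly independent, then $\rank(H)\leqslant\rank(G)-2j$.
\end{lem}

\begin{proof}
Let $B$ consist of the columns of $A(G)$ indexed by $V(H)$. Restriction to the
coordinates in $V(H)$ maps the column space of $A(G)$ onto that of $B^\top$, and
the column space of $B$ onto that of $A(H)$. The $j$ differences lie in the
kernels of both maps, so each map lowers the dimension by at least $j$.
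\end{proof}

By a {\sl sign matrix} we mean a symmetric $\pm1$ matrix $M$ whose diagonal
entries are $1$. We call it {\sl reduced} if no two of its rows are equal or
opposite. For indices $x$ and $y$, let
\[
\delta(x,y)=\big|\{z\,:\,M_{xy}M_{yz}M_{zx}=-1\}\big|.
\]
Thus $\delta(x,y)=0$ exactly when rows $x$ and $y$ are equal or opposite. If $M$
has order $n$, then summing the triple products over $z$ gives
\begin{equation}\label{square}
M_{xy}\,(M^2)_{xy}=n-2\delta(x,y).
\end{equation}
For an index $u$, let $G_u$ be the graph on the index set of $M$ in which $x$ and
$y$ are adjacent when $M_{ux}M_{xy}M_{yu}=-1$. The vertex $u$ is isolated in
$G_u$. This is the usual operation of isolating a vertex by switching \cite{Sei},
and the next lemma is standard.

\begin{lem}\label{switch}
Let $M$ be a reduced sign matrix and let $u$ be an index. Then
$\rank(G_u)=\rank(M)-1$, and $|\Delta(x,y)|=\delta(x,y)$ for all non-adjacent
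vertices $x,y$ of $G_u$. In particular, $G_u$ is twin-free.
\end{lem}

\begin{proof}
Let $D$ be the diagonal matrix with $D_{xx}=M_{ux}$. Replacing $M$ by
$DMD=J-2A(G_u)$ changes neither the rank nor the triple products. Row $u$ and
column $u$ now consist of ones, and subtracting row $u$ from the other rows shows
that $\rank(M)=1+\rank(G_u)$. If $x$ and $y$ are non-adjacent, then now
$M_{xy}=1$, so $\delta(x,y)$ counts the positions in which rows $x$ and $y$
differ.
\end{proof}

\section{Matrices close to the identity}

The following lemma contains all the numerical estimates in the proof.
Inequality (\ref{trace}) is obtained by the method of \cite{Alon}.

\begin{lem}\label{near}
Let $r\geqslant2$, and let $L$ be a real symmetric matrix of order $n$ with
diagonal entries $\frac{13}3$ and all other entries in $[-1,1]$. Suppose that the
columns of $L$ and the all one vector lie in a common space of dimension $r+1$.
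Then $n<f(r)$.
\end{lem}

\begin{proof}
The Chebyshev polynomials are given by $C_0(x)=1$, $C_1(x)=x$, and
$C_{k+1}(x)=2xC_k(x)-C_{k-1}(x)$. As $C_k(\cos\theta)=\cos k\theta$, we have
$|C_k|\leqslant1$ on $[-1,1]$. Put $t_k=C_k(\frac{13}3)$. By induction,
$t_{k+1}=\frac{26}3t_k-t_{k-1}\geqslant8t_k$ for $k\geqslant1$, and so
$t_k>2^{3k-1}$.

Let $k\geqslant1$, and obtain $Q$ by applying $C_k$ to each entry of $L$. Extend
the all one vector to a basis of the given space by vectors
$\bm{b}_1,\ldots,\bm{b}_r$. With entrywise multiplication, each column of $Q$ is
a polynomial of degree at most $k$ in $\bm{b}_1,\ldots,\bm{b}_r$. Counting
monomials, we get $\rank(Q)\leqslant\binom{r+k}k$. The Cauchy--Schwarz
inequality, applied to the nonzero eigenvalues of the symmetric matrix $Q$, now
gives
\begin{equation}\label{trace}
\binom{r+k}{k}\geqslant\frac{(\tr\,Q)^2}{\tr(Q^2)}
\geqslant\frac{n^2t_k^2}{nt_k^2+n(n-1)}=\frac{nt_k^2}{t_k^2+n-1}.
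\end{equation}
Suppose that $n\geqslant f(r)$.

\medskip
\noindent{\bf Case 1.} $r\geqslant18$.

Choose $k\geqslant2$ with $12k-6\leqslant r\leqslant12k+5$. Both $n$ and $t_k^2$
are at least $2^{6k-2}$, so the right side of (\ref{trace}) exceeds $2^{6k-3}$.
The left side is at most $c_k=\binom{13k+5}{k}$. But $c_2=465<2^9$ and
\[
\frac{c_{k+1}}{c_k}=\frac{13k+18}{k+1}\prod_{i=6}^{17}\frac{13k+i}{12k+i}
<18\Big(\frac{13}{12}\Big)^{12}<18e<2^6,
\]
so $c_k<2^{6k-3}$, a contradiction.

\medskip
\noindent{\bf Case 2.} $r\leqslant17$.

For $k=1$, inequality (\ref{trace}) reads $r+1\geqslant g(n)$, where
$g(n)=169n/(9n+160)$. Since $g$ is increasing, the following table shows that
$g(n)>r+1$, again a contradiction.
\[
\begin{array}{l|cccccccc}
r&2&3&4&5&6,7&8,\ldots,11&12,\ldots,15&16,17\\ \hline
n\text{ is at least}&4&5&8&10&16&32&128&512\\
g(n)\text{ exceeds}&3&4&5&6&8&12&16&18
\end{array}\qedhere
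\]
\end{proof}

\section{Main Results}

Suppose that Conjecture \ref{conj} fails, and let $r\geqslant2$ be the least rank
of a counterexample. Allowing for one isolated vertex, we see that for
$0\leqslant k<r$,
\begin{equation}\label{ind}
\text{a twin-free graph of rank at most $k$ has at most $f(k)-1$ vertices.}
\end{equation}
Add an isolated vertex to a counterexample of rank $r$. Let $A$ be the adjacency
matrix of the resulting graph and let $n$ be its order, so that
$n\geqslant f(r)$. Put $M=J-2A$. The rows of $M$ are distinct and one of its
columns is the all one vector, so $M$ is a reduced sign matrix. Lemma
\ref{switch}, applied at the added vertex, gives $\rank(M)=r+1$. The next two
lemmas concern this matrix.

\begin{lem}\label{lower}
For all distinct $x$ and $y$, we have $\delta(x,y)\geqslant n/2$.
\end{lem}

\begin{proof}
Choose $u\neq w$ with $\tau=\delta(u,w)$ as small as possible, and suppose that
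$\tau<n/2$. We work in the graph $G_u$. By Lemma \ref{switch}, it has rank $r$,
and
\begin{equation}\label{min}
|\Delta(x,y)|\geqslant\tau\geqslant1
\quad\text{for all distinct non-adjacent vertices $x,y$.}
\end{equation}
Let $T=N(w)=\Delta(u,w)$, so that $|T|=\tau$, and let $H$ be obtained from $G_u$
by deleting $T$. Then $u$ and $w$ are isolated vertices of $H$. With $h=f(r-2)$,
we have $|H|>n/2\geqslant h$.

If $x$ and $y$ are twins in $H$, then $\Delta(x,y)\subseteq T$, and so
$\Delta(x,y)=T$ by (\ref{min}). Thus each vertex of $T$ is adjacent to exactly
one of $x$ and $y$, which rules out three mutual twins. Hence $V(H)$ consists of
$s$ disjoint pairs of twins, one of which is $\{u,w\}$, and a set $P$ of $p$
vertices having no twin in $H$. Deleting one vertex from each pair leaves a
twin-free graph of order $s+p$. Lemma \ref{drop} gives $\rank(H)\leqslant r-2$,
and so $s+p\leqslant h-1$ by (\ref{ind}). Comparing this with $2s+p=|H|>h$ and
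$\tau+2s+p=n\geqslant2h$, we obtain
\begin{equation}\label{count}
s\geqslant2,\qquad \tau>p,\qquad \tau+s>h.
\end{equation}

For each pair $\{x,y\}$, the vector $\bm{a}_x-\bm{a}_y$ has entries $\pm1$ on $T$
and $0$ elsewhere. If it is not $\pm\bm{a}_w$, then it is independent of
$\bm{a}_w-\bm{a}_u=\bm{a}_w$, and Lemma \ref{drop} gives
$\rank(H)\leqslant r-4$. But then $|H|\leqslant2(s+p)<2f(r-4)=h$, which is false.
So in each pair one vertex has no neighbor in $T$ and the other is adjacent to
all of $T$. Let $S$ be the set of vertices of the first kind and $S'$ the set of
their twins. Note that $u\in S$ and $w\in S'$.

Both $\langle S\rangle$ and $\langle T\rangle$ are twin-free. Indeed, two
vertices of $T$ have the same neighbors in $S\cup S'$. Two vertices of $S$ have
no neighbors in $T$, and if they have the same neighbors in $S$, then they have
the same neighbors in $S'$. So twins $x,y$ of $\langle S\rangle$ or of
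$\langle T\rangle$ would satisfy $\Delta(x,y)\subseteq P$, contrary to
(\ref{min}) and $\tau>p$.

Since $u$ is isolated and $w$ is adjacent to all of $T$, it follows that the
nonempty graphs $\langle S\setminus\{u\}\rangle$ and $\langle T\cup\{w\}\rangle$
are reduced. No edge joins them, so their ranks $k,\ell\geqslant2$ satisfy
$k+\ell\leqslant r$. By the minimality of $r$ and Lemma \ref{sum},
\[
(s-1)+(\tau+1)\leqslant m(k)+m(\ell)\leqslant m(r-2)+2=h,
\]
which contradicts (\ref{count}).
\end{proof}

\begin{lem}\label{upper}
For all distinct $x$ and $y$, we have $\delta(x,y)\leqslant4n/5$.
\end{lem}

\begin{proof}
Let $Z$ be the set counted by $\delta(x,y)$. We may assume that $|Z|>n/2$. Let
$M'$ be the principal submatrix of $M$ on $Z$. If two distinct indices
$v,v'\in Z$ gave equal or opposite rows of $M'$, then we would have
$\delta(v,v')\leqslant n-|Z|<n/2$, contrary to Lemma \ref{lower}. So $M'$ is a
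reduced sign matrix.

The vector with entries $M_{zx}+M_{xy}M_{zy}$ lies in the column space of $M$,
vanishes for $z\in Z$, and equals $2$ at $z=x$. Therefore
$\rank(M')\leqslant\rank(M)-1=r$. Lemma \ref{switch} turns $M'$ into a twin-free
graph of order $|Z|$ and rank at most $r-1$, and (\ref{ind}) gives
$|Z|<f(r-1)\leqslant\frac45f(r)\leqslant\frac45n$.
\end{proof}

We can now prove the main theorem of \cite{GMT} without its hypothesis on the
ranks up to $46$.

\begin{thm}\label{main}
Conjecture \ref{conj} is true: for every $r\geqslant2$, a reduced graph of rank
$r$ has at most $m(r)$ vertices.
\end{thm}

\begin{proof}
Suppose not, and let $r$, $n$, and $M$ be as above. Consider the symmetric matrix
\[
L=M+\frac{10}{3n}M^2.
\]
Its columns lie in the column space of $M$, which has dimension $r+1$ and
contains the all one vector. By (\ref{square}),
\[
M_{xy}L_{xy}=\frac13\Big(13-\frac{20\,\delta(x,y)}{n}\Big).
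\]
For $x=y$ this gives $L_{xx}=\frac{13}3$. For $x\neq y$, Lemmas \ref{lower} and
\ref{upper} give $10\leqslant20\,\delta(x,y)/n\leqslant16$, and so
$|L_{xy}|\leqslant1$. Lemma \ref{near} now yields $n<f(r)$, a contradiction.
\end{proof}

\end{document}
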